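\documentclass[letterpaper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\title[Cellular resolutions of powers from staircase products]{Cellular resolutions of powers of edge ideals of paths from staircase products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}

\begin{abstract}
Every power of the edge ideal of a path has a minimal cellular resolution, by a theorem of Engstr\"om and Nor\'en. We give a short proof that needs neither polyhedral subdivisions nor discrete Morse theory. The ideal itself is resolved by an iterated mapping cone $X$, and its $d$th power by a staircase-shaped subcomplex of $X^d$, which inherits minimality from $X$. The argument applies to all ideals generated by products of consecutive variables. For edge ideals of paths we list the cells and recover the graded Betti numbers.
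\end{abstract}

\maketitle

\section{Introduction}

A minimal resolution of an ideal seldom tells us how to resolve its powers. For the edge ideal of a path, Engstr\"om and Nor\'en \cite{EN} constructed minimal cellular resolutions of all the powers. They subdivide a Newton polytope by two systems of hyperplanes, remove one system by a Morse matching that requires a long case analysis, and reach minimality by a second matching built from covering complexes. Since then, discrete Morse theory has given a general criterion for a subdivided polytope to support a resolution \cite{N}, and minimal cellular resolutions of the first power and its relatives \cite{AFG, BM, CHM, CKW}. The Betti numbers of all powers of path ideals of paths were found in \cite{BCV} by Betti splittings, without constructing cell complexes.

In this paper we deal with minimality first and take powers afterwards. We begin by resolving the ideal itself by a complex $X$, attaching one cone for each generator. Then we keep those cells of $X\times\cdots\times X$ whose factors are ordered from left to right along the path. This subcomplex is minimal by the Leibniz rule. It supports a resolution because forgetting the first factor has acyclic fibers. No cell is ever cancelled, and only textbook facts about CW complexes \cite{H} are assumed.

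The two steps are Propositions~\ref{prop:first} and~\ref{prop:power}. The first is a topological form of a familiar mapping cone argument, and the second is the new ingredient. Both hold for every ideal generated by products of consecutive variables. The theorem of Engstr\"om and Nor\'en follows in Theorem~\ref{thm:main}, with an explicit list of the cells, and counting these cells gives their formula for the Betti numbers.

\section{Preliminaries}

\subsection{Interval ideals}

Let $\mathbf{k}$ be any field and $S=\mathbf{k}[x_1,\ldots,x_n]$. The edge ideal of the path on $n$ vertices is $I_{P_n}=\langle x_1x_2,x_2x_3,\ldots,x_{n-1}x_n\rangle$. Induction is easier in a larger class of ideals.

\begin{definition}
An \emph{interval ideal} is an ideal generated by monomials of the form $x_ax_{a+1}\cdots x_b$ with $a\le b$.
\end{definition}

We list the minimal generators $f_1,\ldots,f_m$ of an interval ideal from left to right. None of them divides another, so both their first and their last variables have strictly increasing indices. This has three consequences.
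\begin{itemize}
\item[(a)] The last variable of $f_j$ comes after all variables of $f_1,\ldots,f_{j-1}$.
\item[(b)] If $j\le k\le l$, then a variable dividing both $f_j$ and $f_l$ divides $f_k$.
\item[(c)] The ideal $\langle f_1,\ldots,f_{m-1}\rangle:f_m$ is an interval ideal with fewer than $m$ minimal generators, since $f_j/\gcd(f_j,f_m)$ is a non-empty initial part of $f_j$ for $j<m$.
\end{itemize}

\subsection{Labeled cell complexes}

As in \cite{BW, EN}, a cell complex is a finite CW complex, not necessarily regular. Chains and homology have coefficients in $\mathbf{k}$. We write $\partial\sigma=\sum_\tau[\sigma:\tau]\,\tau$ for the cellular boundary, and say that $\tau$ \emph{occurs} in $\partial\sigma$ if $[\sigma:\tau]\ne0$.

\begin{definition}
A \emph{labeled complex} is a cell complex $X$ with a monomial $\ell(\sigma)$ on each cell $\sigma$ such that, for every monomial $\alpha$, the cells whose labels divide $\alpha$ form a subcomplex $X_{\le\alpha}$.
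\end{definition}

Let $I$ be the ideal generated by the vertex labels, so that $X_{\le\alpha}$ is non-empty exactly when $\alpha\in I$. The cells are the basis of a complex of free $S$-modules, in which $\sigma$ has multidegree $\ell(\sigma)$ and the differential is
\[
\delta\sigma=\sum_\tau[\sigma:\tau]\,\frac{\ell(\sigma)}{\ell(\tau)}\,\tau .
\]
Its part in multidegree $\alpha$ is the chain complex of $X_{\le\alpha}$. This gives the usual criterion \cite{BW, BS}: it is a free resolution of $I$ if and only if every non-empty $X_{\le\alpha}$ is acyclic. We then say that $X$ \emph{supports a cellular resolution} of $I$. The resolution is \emph{minimal} if and only if $\ell(\tau)\ne\ell(\sigma)$ whenever $\tau$ occurs in $\partial\sigma$.

Labels are required in \cite{EN} to be least common multiples of vertex labels. For minimal resolutions this is automatic.

\begin{lemma}\label{lemma:lcm}
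If $X$ supports a minimal cellular resolution, then the label of each cell is the least common multiple of the labels of the vertices in its closure.
\end{lemma}
\begin{proof}
The vertices in the closure of $\sigma$ lie in $X_{\le\ell(\sigma)}$, so their labels divide $\ell(\sigma)$. Let $\dim\sigma>0$, and let $u$ be the least common multiple of the labels of the cells occurring in $\partial\sigma$. These cells lie in the closure of $\sigma$, as maps of non-zero degree are onto. By induction on dimension it suffices to show that $u=\ell(\sigma)$. We have $\delta\sigma=(\ell(\sigma)/u)\,z$, where $z$ is a syzygy because $\delta\sigma$ is one. In a minimal resolution $\delta\sigma$ is a minimal generator of its syzygy module, so $\ell(\sigma)/u=1$.
\end{proof}

\section{The complex $X(I)$ supports a minimal cellular resolution of $I$}

Adding one generator at a time by mapping cones is a standard way to build resolutions \cite{HT}. It was applied to facet ideals of forests in \cite{Z} and to path ideals in \cite{BHO}, and it was realized on cell complexes for a class of ideals with linear quotients in \cite{DM}. We carry contractibility through the induction, so that the gluing maps come from the argument of the carrier lemma \cite{Bj}.

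\begin{proposition}\label{prop:first}
Every interval ideal $I$ has a minimal cellular resolution supported by a complex $X(I)$ for which every non-empty $X(I)_{\le\alpha}$ is contractible.
\end{proposition}
\begin{proof}
We use induction on the number $m$ of minimal generators, starting with the empty complex for the zero ideal. Set $f=f_m$ and $J=\langle f_1,\ldots,f_{m-1}\rangle$. By (c), the complexes $Y=X(J)$ and $Z=X(J:f)$ are already defined. For a monomial $\gamma$, the subcomplexes $Z_{\le\gamma}$ and $Y_{\le f\gamma}$ are both contractible if $f\gamma\in J$, and both empty otherwise.

We define a cellular map $g:Z\to Y$ that sends each cell $\sigma$ into $Y_{\le f\ell(\sigma)}$, taking the cells in order of dimension. A vertex $\sigma$ goes to any vertex of $Y_{\le f\ell(\sigma)}$. If $\dim\sigma=p>0$, then the attaching map of $\sigma$ followed by $g$ sends a $(p-1)$-sphere into the $(p-1)$-skeleton of the contractible complex $Y_{\le f\ell(\sigma)}$. This map extends over the ball, and by cellular approximation the extension can be taken into the $p$-skeleton. That defines $g$ on $\sigma$.

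Let $X=X(I)$ be the mapping cone of $g$. It consists of $Y$, a new vertex $v$, and a cone $v*\sigma$ over each cell $\sigma$ of $Z$, with its base glued to $Y$ by $g$. Keep the labels on $Y$ and set
\[
\ell(v)=f,\qquad \ell(v*\sigma)=f\,\ell(\sigma).
\]
The vertex labels generate $I$. If $f$ does not divide $\alpha$, then $X_{\le\alpha}=Y_{\le\alpha}$. If $\alpha=f\gamma$, then $X_{\le\alpha}$ is the mapping cone of $g:Z_{\le\gamma}\to Y_{\le f\gamma}$. This is either the point $v$ or the mapping cone of a map between contractible complexes, and so it is contractible.

Minimality only has to be checked on the cones. Their boundaries are
\begin{equation}\label{eq:cone}
\partial(v*\sigma)=g_*(\sigma)-v*\partial\sigma,
\end{equation}
where $g_*$ is the induced chain map and $v*\partial\sigma$ means $v$ if $\sigma$ is a vertex. By Lemma~\ref{lemma:lcm} and (a), the labels occurring in $g_*(\sigma)$ lack the last variable of $f$. Those in $v*\partial\sigma$ differ from $f\ell(\sigma)$ because $Z$ is minimal and has no vertex labeled $1$.
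\end{proof}

\section{The complex $X^{(d)}$ supports a minimal cellular resolution of $I^d$}

Let $I$ be an interval ideal and $X$ any complex supporting a minimal cellular resolution of $I$. Its vertices $v_1,\ldots,v_m$ are labeled by $f_1,\ldots,f_m$. For a cell $\sigma$ of $X$, let $G(\sigma)$ be the set of all $j$ such that $f_j$ divides $\ell(\sigma)$. This set is non-empty, $G(v_j)=\{j\}$, and by Lemma~\ref{lemma:lcm},
\begin{equation}\label{eq:lcm}
\ell(\sigma)=\operatorname{lcm}\{f_j\mid j\in G(\sigma)\}.
\end{equation}

\begin{definition}
The \emph{staircase product} $X^{(d)}$ consists of the cells $\sigma_1\times\cdots\times\sigma_d$ of the $d$-fold product $X\times\cdots\times X$ that satisfy
\[
\max G(\sigma_i)\le\min G(\sigma_{i+1})\qquad\text{for }1\le i<d.
\]
The label of such a cell is $\ell(\sigma_1)\cdots\ell(\sigma_d)$.
\end{definition}

This is a labeled complex. Indeed, all cells of the subcomplex $X_{\le\ell(\sigma_1)}\times\cdots\times X_{\le\ell(\sigma_d)}$ satisfy the same inequalities, and their labels divide $\ell(\sigma_1)\cdots\ell(\sigma_d)$.

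\begin{remark}
The staircase shape is not new. With a simplex in place of $X$, it is the complex that resolves powers of the maximal ideal \cite{NR, S}, see also \cite{DE}, and it is the intermediate complex $Y^d_n$ of \cite{EN}. What we change is that the factors are already minimal. In a similar spirit, the powers of a square-free monomial ideal of projective dimension one are resolved in \cite{C+} by cubical complexes built from a tree that resolves the ideal.
\end{remark}

\begin{proposition}\label{prop:power}
For every $d\ge1$, the complex $X^{(d)}$ supports a minimal cellular resolution of $I^d$.
\end{proposition}
\begin{proof}
The vertex labels are the products $f_{j_1}\cdots f_{j_d}$ with $j_1\le\cdots\le j_d$, and they generate $I^d$. By the Leibniz rule
\begin{equation}\label{eq:leibniz}
\partial(\sigma\times\tau)=\partial\sigma\times\tau+(-1)^{\dim\sigma}\sigma\times\partial\tau,
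\end{equation}
a cell occurring in $\partial(\sigma_1\times\cdots\times\sigma_d)$ arises by replacing one factor $\sigma_i$ by a cell occurring in $\partial\sigma_i$. This strictly lowers the label, which gives minimality.

It remains to show that every non-empty $A=X^{(d)}_{\le\alpha}$ is acyclic. This holds for $d=1$, and we use induction on $d$. Let $j$ be the smallest index for which $f_j$ divides $\alpha$, and set $T=X^{(d-1)}_{\le\alpha/f_j}$. By the choice of $j$, the product $v_j\times T$ is a subcomplex of $A$. We write the cells of $A$ as $\sigma\times\tau$ with $\tau=\sigma_2\times\cdots\times\sigma_d$.

\medskip
\noindent\textbf{Claim.} If $\sigma\times\tau$ is a cell of $A$, then $\tau$ is a cell of $T$.

\noindent\emph{Proof of claim.} Since $f_j$ is square-free, it is enough to show that $x\,\ell(\tau)$ divides $\alpha$ for each variable $x$ of $f_j$. This is clear if $x$ does not divide $\ell(\tau)$. Otherwise, by \eqref{eq:lcm}, $x$ divides some $f_l$ with $l\in G(\sigma_i)$ and $i\ge2$. Take any $k\in G(\sigma)$. Then $j\le k\le l$, so $x$ divides $f_k$ by (b). Hence $x\,\ell(\tau)$ divides $\ell(\sigma)\ell(\tau)$, which divides $\alpha$. This proves the claim.
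\medskip

Now fix a cell $\tau$ of $T$, and let $x_b$ be the last variable of $f_{\min G(\sigma_2)}$. By (a) and \eqref{eq:lcm}, the inequality $\max G(\sigma)\le\min G(\sigma_2)$ says precisely that $\ell(\sigma)$ has no variable after $x_b$. Thus $\sigma\times\tau$ is a cell of $A$ if and only if $\sigma$ is a cell of $X_{\le\gamma(\tau)}$, where $\gamma(\tau)$ is $\alpha/\ell(\tau)$ with the variables after $x_b$ set to $1$. The fiber $X_{\le\gamma(\tau)}$ contains $v_j$, so it is acyclic.

Filter the chain complex of the pair $(A,\,v_j\times T)$ by $\dim\tau$. By the claim and \eqref{eq:leibniz}, the successive quotients are direct sums of shifted chain complexes of the pairs $(X_{\le\gamma(\tau)},v_j)$ with $\tau$ in $T$, and these are exact. So $A$ has the same homology as $T$, which is non-empty by the claim and hence acyclic by induction.
\end{proof}

\begin{remark}
On vertices, the claim is the exchange argument behind the identity $I^d:f=I^{d-1}$ for an outermost generator $f$, as used in \cite{BCV, M}.
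\end{remark}

\section{The minimal cellular resolution of $I_{P_n}^d$ and its cells}

Propositions~\ref{prop:first} and~\ref{prop:power} already show that every power of every interval ideal has a minimal cellular resolution. We finish by making it explicit for edge ideals of paths.

\begin{definition}
A \emph{run} of a set $V\subseteq[n]=\{1,\ldots,n\}$ is a maximal subset of consecutive integers. The set $V$ is \emph{admissible} if no run has size $1$ mod $3$. We write $x_V=\prod_{i\in V}x_i$ and $h(V)=\sum_R\lfloor 2|R|/3\rfloor$, where the sum is over the runs of $V$.
\end{definition}

\begin{theorem}\label{thm:main}
For all $n\ge2$ and $d\ge1$, the complex $X(I_{P_n})^{(d)}$ supports a minimal cellular resolution of $I_{P_n}^d$. It has one cell for each sequence $(V_1,\ldots,V_d)$ of non-empty admissible subsets of $[n]$ with
\begin{equation}\label{eq:stair}
\max V_k\le\min V_{k+1}+1\qquad\text{for }1\le k<d.
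\end{equation}
This cell has label $x_{V_1}\cdots x_{V_d}$ and dimension $h(V_1)+\cdots+h(V_d)-d$.
\end{theorem}
\begin{proof}
The first statement follows from Propositions~\ref{prop:first} and~\ref{prop:power}.

We find the cells of $X_n=X(I_{P_n})$ by following its construction. The complexes $X_0$ and $X_1$ are empty and $X_2$ is a point. For $n\ge3$ we have $f=x_{n-1}x_n$, $Y=X_{n-1}$, and $J:f=I_{P_{n-3}}+\langle x_{n-2}\rangle$. Since $I_{P_{n-3}}:x_{n-2}=I_{P_{n-3}}$, the complex $Z$ is the mapping cone of a map $X_{n-3}\to X_{n-3}$, which we take to be the identity. By induction, the cells added to $X_{n-1}$ therefore come in pairs, one pair for each admissible $W\subseteq[n-3]$, including $W=\emptyset$. Their labels are $x_Wx_{n-1}x_n$ and $x_Wx_{n-2}x_{n-1}x_n$, and their dimensions are $h(W)$ and $h(W)+1$. The sets $W\cup\{n-1,n\}$ and $W\cup\{n-2,n-1,n\}$ are exactly the admissible subsets of $[n]$ containing $n$, and $h$ takes the values $h(W)+1$ and $h(W)+2$ on them. This is the description for $d=1$.

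The cell $\sigma$ labeled $x_V$ has $\min G(\sigma)=\min V$ and $\max G(\sigma)=\max V-1$, which gives the description for all $d$.
\end{proof}

For example, $X_5$ has the vertices $12$, $23$, $34$, $45$, the edges $123$, $234$, $345$, $1245$, and the $2$-cell $12345$. The complex $X_5^{(2)}$ has ten vertices, fourteen edges, and the five $2$-cells
\[
123\times234,\quad 123\times345,\quad 234\times345,\quad 12\times12345,\quad 12345\times45.
\]

\begin{remark}
The differentials in Theorem~\ref{thm:main} do not depend on how the maps $g$ are chosen. This is an instance of rigidity in the sense of \cite{CM}. Deleting an element from a run of size $r$ leaves runs that contribute at most $\lfloor2(r-1)/3\rfloor$ to $h$, and this is less than $\lfloor 2r/3\rfloor$ unless $r\equiv1$ mod $3$. So $h(W)<h(V)$ for every proper subset $W$ of an admissible set $V$. If the cell $v*\sigma$ of $X_n$ is labeled $x_V$, it follows that the contractible complex $Y_{\le x_V}$ has dimension at most $\dim\sigma$. Hence $g_*(\sigma)$ is its only vertex if $\sigma$ is a vertex, and otherwise its only $(\dim\sigma)$-chain with boundary $g_*(\partial\sigma)$. Together with \eqref{eq:cone} and \eqref{eq:leibniz}, this determines all the differentials recursively.
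\end{remark}

Counting cells gives the Betti numbers found in \cite{EN}. The count below uses the same parameters and the same summation as theirs. We set $\binom ab=0$ unless $0\le b\le a$.

\begin{theorem}
For $i\ge1$, the graded Betti number $\beta_{i,j}(S/I_{P_n}^d)$ equals
\[
\binom{n+3d-j-2}{2j-3i-3d+3}\binom{n+4d+2i-2j-4}{2d+2i-j-2}\binom{j-i-d}{d-1}.
\]
\end{theorem}
\begin{proof}
We count the cells of dimension $i-1$ with labels of degree $j$. Translate $V_k$ by $3(k-1)$. Then \eqref{eq:stair} says that each translate lies to the left of the next, with at least one integer between them. As every $V_k$ has at least two elements, \eqref{eq:stair} also forces $\min V_k$ and $\max V_k$ to increase weakly. So the $V_k$ lie in $[n]$ exactly when the union $U$ of the translates lies in $[n+3d-3]$. A cell is thus the same as an admissible set $U\subseteq[n+3d-3]$ whose runs are divided into $d$ non-empty consecutive groups.

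Suppose that $|U|=j$ and that $U$ has $N$ runs. Write their sizes as $3b_t-\varepsilon_t$ with $b_t\ge1$ and $\varepsilon_t\in\{0,1\}$, and set $B=\sum b_t$ and $s=\sum\varepsilon_t=3B-j$. The dimension of the cell is $h(U)-d=j-B-d$, so $B=j-i-d+1$. Set $M=n+3d-j-2$. There are $\binom{B-1}{N-1}\binom Ns$ choices of the sizes, $\binom MN$ ways to place the runs, and $\binom{N-1}{d-1}$ ways to group them. By Vandermonde's identity, the sum over $N$ of the product of these numbers is
\[
\binom Ms\binom{B-1}{d-1}\sum_N\binom{M-s}{N-s}\binom{B-d}{B-N}
=\binom Ms\binom{M-s+B-d}{B-s}\binom{B-1}{d-1}.
\]
Substituting the values of $M$, $s$ and $B$ gives the formula.
\end{proof}

\end{document}
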